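\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\U}{\mathcal U}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\poly}{{\mathrm{poly}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Cup-products in Tsygan formality via one more variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shoikhet's theorem on cup-products in the Tsygan formality for $0$-(co)homology. Once a variable is added, the theorem is a special case of the $L_\infty$-equations. The same device yields the Duflo formula for coinvariants.
\end{abstract}

\section*{A short introduction}

Shoikhet proved in \cite{Sh3} that the tangent maps of the formality morphisms for cochains \cite{K} and for chains \cite{Sh2} are compatible with multiplication by a Casimir function. He deduced a Duflo formula for coinvariants. His proof moves a point along a radius of the disk and examines seven types of boundary strata of a new configuration space. Calaque and Rossi \cite{CR1,CR2} extended this homotopy to all degrees. The compatibility also follows from formality theorems for larger operads \cite{DTT,W}; for dg manifolds see \cite{LSX}.

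We show that the theorem of \cite{Sh3} needs no new homotopy. If $t$ is an additional variable, then
\[
\alpha\cdot\beta=(\alpha\partial_t)(t\beta),
\]
and $\alpha\partial_t$ is a Poisson vector field whenever $\alpha$ is a Casimir function. The product thus becomes a Lie derivative, and $L_\infty$-morphisms respect Lie derivatives up to homotopy by definition. We have not seen this observation in the literature.

Our only inputs are the two formality theorems, which define the maps in the statement, and, in Section~3, Kontsevich's formula for the tangent map of a Lie algebra. No result of \cite{Sh3} is used. Like \cite{Sh3}, we work in degree zero only.

\section{The Duflo formula for invariants and for coinvariants}

\subsection{}
Let $\g$ be a finite-dimensional Lie algebra over a field of characteristic zero. We view $S(\g)$ as the algebra of polynomials on $\g^*$, with the Poisson bracket extending the bracket of $\g$. The polynomial $x\mapsto\tr(\ad x)^k$ on $\g$ defines a differential operator $\Tr_k$ on $S(\g)$ with constant coefficients. The Duflo map $\varphi_D\colon S(\g)\to U(\g)$ is
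\[
\varphi_D=\varphi_{PBW}\circ\exp\Bigl(\sum_{k\ge1}a_{2k}\Tr_{2k}\Bigr),
\qquad
\sum_{k\ge1}a_{2k}z^{2k}=\frac12\log\frac{\sinh(z/2)}{z/2},
\]
where $\varphi_{PBW}$ is symmetrization. It is an isomorphism of $\g$-modules, and Duflo \cite{D} showed that it is multiplicative on invariants.

\subsection{}\label{s:duflo}
The next result says that $\varphi_D$ also identifies the coinvariants $S(\g)_\g$ and $U(\g)_\g$ as modules over the invariants.

\begin{theorem}[Shoikhet, \cite{Sh3}]
Let $\g$ be a finite-dimensional Lie algebra, possibly $\Z$-graded. For $\alpha\in S(\g)^\g$ and $\beta\in S(\g)$ there is $c(\alpha,\beta)\in\{\g,S(\g)\}$ such that
\[
\varphi_D\bigl(\alpha\beta+c(\alpha,\beta)\bigr)=\varphi_D(\alpha)\,\varphi_D(\beta).
\]
\end{theorem}

In \cite{Sh3} this is derived from Theorem~\ref{s:main} below, the vanishing of the wheels \cite{Sh1}, and a determination of the tangent map on chains. Our proof, in Section~3, uses none of the three. It gives the explicit formula \eqref{e:clie} for $c(\alpha,\beta)$.

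\section{The theorem on cup-products in degree zero}

\subsection{}\label{s:main}
We use the following two formality theorems, valid for every $d$.
\begin{itemize}
\item Kontsevich's maps $\U_n$ form an $L_\infty$-morphism $T_\poly(\R^d)\to\mathcal D_\poly(\R^d)$, with $\U_1$ the Hochschild--Kostant--Rosenberg map \cite[Section~6]{K}.
\item Shoikhet's maps $\hat\U_n$ form a morphism of $L_\infty$-modules over $T_\poly(\R^d)$ from Hochschild chains to differential forms, with $\hat\U_0$ the identity on functions \cite[Theorem~2.2.7]{Sh2}. Polyvector fields act on forms by $L_\gamma=[d,i_\gamma]$, and on chains through $\U$ and the Lie derivative along cochains.
\end{itemize}

Put $A=C^\infty(\R^d)[[\hbar]]$. Let $\pi$ be $\hbar$ times a Poisson bivector field, let $\{A,A\}$ be the span of its Poisson brackets, and let $*$ be the Kontsevich star-product. Set
\begin{align*}
\U^\pi_k(\gamma_1,\dots,\gamma_k)&=\sum_{n\ge0}\frac1{n!}\,\U_{k+n}(\gamma_1,\dots,\gamma_k,\pi,\dots,\pi),\\
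\hat\U^\pi_k(\gamma_1,\dots,\gamma_k;\omega)&=\sum_{n\ge0}\frac1{n!}\,\hat\U_{k+n}(\gamma_1,\dots,\gamma_k,\pi,\dots,\pi;\omega).
\end{align*}
The tangent maps are $T_\pi\U=\U_1^\pi$ and $T_\pi\hat\U=\hat\U_0^\pi$. We write $I$ and $J$, respectively, for their restrictions to functions. Both map $A$ to $A$.

\begin{theorem}[Shoikhet, \cite{Sh3}]
Let $\pi$ be any Poisson structure, let $\alpha,\beta\in A$, and suppose that $[\pi,\alpha]=0$. Then
\begin{equation}\label{e:main}
J\bigl(I(\alpha)*\beta\bigr)=\alpha\cdot J(\beta)+c(\alpha,\beta),
\qquad c(\alpha,\beta)\in\{A,A\}.
\end{equation}
\end{theorem}

The proof gives the explicit formula \eqref{e:c} for $c(\alpha,\beta)$.

\subsection{}
We first record what the definitions give directly. A sign written $\pm$ depends only on conventions and plays no role.

\subsubsection{}\label{s:graphs}
Both $\U_n$ and $\hat\U_n$ are sums over graphs without loops. The polyvector fields sit at the vertices of the first type, and the arguments of a cochain, or the entries of a chain, at those of the second type. An edge carries a summation index $i$. It selects a component of the polyvector field at its source and applies $\partial_i$ to whatever sits at its target. In $\hat\U_n$ there is also a central vertex, whose outgoing edges carry the indices of the resulting form; for a $0$-form there are no such edges. The weight of a graph is the integral, over a configuration space, of a product of angle forms, one for each edge. It does not depend on $d$. This description has three consequences.

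\begin{itemize}
\item[(a)] The maps $\U_n$ commute with linear changes of coordinates, and hence with the action of linear vector fields.
\item[(b)] Regard $\pi$ as a Poisson structure on $\R^d\times\R$, with last coordinate $t$. No edge leaving $\pi$ produces a derivative in $t$. So $*$, $I$ and $J$ on $\R^{d+1}$ are the same operators as on $\R^d$, with $t$ as a parameter.
\item[(c)] We have $1*f=f$ and $I(1)=1$. Indeed, a graph contributing a correction has no edge at the vertex carrying $1$. Its form is pulled back from a configuration space of smaller dimension, so its weight is zero.
\end{itemize}

\subsubsection{}\label{s:linf}
The following lemma spells out three of the $L_\infty$-equations. Such identities are standard; for those involving $\U$ compare \cite{JSW,CFT}.

\begin{lemma}
Let $X$ be a vector field with $[\pi,X]=0$, and let $D$ be the differential operator $\U_1^\pi(X)$. Then for all functions $f,g$
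\begin{align}
D(f*g)&=Df*g+f*Dg,\label{e:der}\\
D(If)&=I(Xf)\pm\U_2^\pi\bigl(X,[\pi,f]\bigr),\label{e:I}\\
J(Df)&=X(Jf)\pm L_\pi\,\hat\U_1^\pi(X;f).\label{e:J}
\end{align}
Here $\U_2^\pi(X,[\pi,f])$ is a function and $\hat\U^\pi_1(X;f)$ is a $1$-form.
\end{lemma}

\begin{proof}
Insert $n$ copies of $\pi$ into the $L_\infty$-equations and sum with coefficients $1/n!$. Since $[\pi,\pi]=0$, we get the $L_\infty$-equations for $\U^\pi$ and $\hat\U^\pi$. In them the differentials are $[\pi,\cdot\,]$, $L_\pi$, and the Hochschild differentials $d_*$, $b_*$ of the star-product. The lowest equations read
\begin{align*}
d_*D&=\pm\U_1^\pi([\pi,X]),\\
[D,If]-I([X,f])&=\pm\U_2^\pi(X,[\pi,f])\pm\U_2^\pi([\pi,X],f)\pm d_*\U_2^\pi(X,f),\\
J(L_Df)-L_X(Jf)&=\pm L_\pi\hat\U_1^\pi(X;f)\pm\hat\U_1^\pi([\pi,X];f)\pm\hat\U_1^\pi(X;b_*f).
\end{align*}
We have $[\pi,X]=0$ by assumption, and $b_*f=0$ because $f$ is a $0$-chain. Also $\U_2^\pi(X,f)=0$, because by degree it would be a cochain with $-1$ arguments. Finally, $d_*D=0$ is the Leibniz rule, and on functions $[D,\cdot\,]=L_D=D$ and $[X,\cdot\,]=L_X=X$.
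\end{proof}

\subsection{}\label{s:key}
From now on we work on $\R^d\times\R$, and regard $A$ as the algebra of functions independent of $t$. Fix $\alpha\in A$ with $[\pi,\alpha]=0$ and put
\[
X=\alpha\,\partial_t,\qquad D=\U_1^\pi(X).
\]
Since $[\pi,\alpha]=0$ and $[\pi,\partial_t]=0$, we have $[\pi,X]=0$. So Lemma~\ref{s:linf} applies.

\begin{lemma}
$D(t\beta)=I(\alpha)*\beta$ for every $\beta\in A$.
\end{lemma}

\begin{proof}
By (b) and (c), $I(t)=t$ and $t*\beta=t\beta$. Since $[\pi,t]=0$, equation \eqref{e:I} with $f=t$ gives
\[
D(t)=I(Xt)=I(\alpha).
\]
In each graph for $D(\beta)$, the edge leaving $X$ applies $\partial_t$ to $\beta$ or to a copy of $\pi$. Hence $D(\beta)=0$. Now \eqref{e:der} gives $D(t\beta)=D(t*\beta)=I(\alpha)*\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{s:main}}
Take $f=t\beta$ in \eqref{e:J}. By Lemma~\ref{s:key}, the left-hand side is $J(I(\alpha)*\beta)$. By (b), the first term on the right is $\alpha\,\partial_t(t\,J\beta)=\alpha\cdot J(\beta)$. Restricting to $t=0$, we obtain the equality in \eqref{e:main} with
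\begin{equation}\label{e:c}
c(\alpha,\beta)=\pm L_\pi\eta,\qquad
\eta=\hat\U_1^\pi(\alpha\partial_t;\,t\beta)\big|_{t=0}.
\end{equation}
Write $\eta=\sum_i\eta_i\,dx_i$. Then $L_\pi\eta=\pm i_\pi d\eta$ is a constant multiple of $\sum_i\{\eta_i,x_i\}$, so it lies in $\{A,A\}$. \qed

\section{Applications}

\subsection{}\label{s:cup}
We now take $f=t\beta$ in \eqref{e:I} instead of \eqref{e:J}.

\begin{corollary}
For any Poisson structure $\pi$ and any $\alpha,\beta\in A$ with $[\pi,\alpha]=0$,
\begin{equation}\label{e:cup}
I(\alpha)*I(\beta)=I(\alpha\beta)\pm\U_2^\pi\bigl(\alpha\partial_t,\;t[\pi,\beta]\bigr).
\end{equation}
\end{corollary}

\begin{proof}
By (b) and Lemma~\ref{s:key}, $D(I(t\beta))=D(t\,I\beta)=I(\alpha)*I(\beta)$. Moreover $X(t\beta)=\alpha\beta$ and $[\pi,t\beta]=t[\pi,\beta]$.
\end{proof}

In particular $I$ is multiplicative on Casimir functions. This is the degree zero part of Kontsevich's theorem on cup-products \cite[Section~8.2]{K}.

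\subsection{}
Let $\g$ be a real or complex Lie algebra with basis $x_1,\dots,x_d$, and let $\pi$ be the linear Poisson structure on $\g^*$. Each copy of $\pi$ in a graph lowers the polynomial degree by one. Hence our series terminate on polynomials, we may put $\hbar=1$, and $I$ is invertible on $S(\g)$. Normalize $\pi$ so that $x*y-y*x=[x,y]$ for $x,y\in\g$. We quote the following identification of $I$.

\begin{theorem}[Kontsevich, {\cite[Section~8.3]{K}}]
The identity map of $\g$ extends to an isomorphism of algebras $\Theta\colon(S(\g),*)\to U(\g)$, and $\Theta\circ I=\varphi_D$.
\end{theorem}

Coinvariants play no part in its proof. In \cite{K} it is obtained by expressing the maps through the operators $\Tr_{2k}$ and comparing with Duflo's theorem for $\mathfrak{gl}_n$. The comparison uses the multiplicativity on invariants reproved in \ref{s:cup}.

\subsubsection{Proof of Theorem~\ref{s:duflo}}\label{s:lie}
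Write $\partial^j=\partial/\partial x_j$ and $H_f=\{f,\cdot\,\}$. The vector field $[\pi,\beta]$ is a constant multiple of $H_\beta$. So \eqref{e:cup} says that, for a fixed $\alpha\in S(\g)^\g$,
\begin{equation}\label{e:P}
I(\alpha)*I(\beta)=I(\alpha\beta)+P(H_\beta),
\qquad
P(v)=\kappa\,\U_2^\pi(\alpha\partial_t,\,tv)\big|_{t=0}.
\end{equation}
Here $\kappa$ is a universal constant and $v$ is any polynomial vector field on $\g^*$. For $x\in\g$ the vector field $H_x$ is linear and preserves $\pi$, $t$ and $\alpha\partial_t$. By (a), the maps $I$ and $P$ are therefore $\g$-equivariant; in particular $P([H_x,v])=\{x,P(v)\}$.

Let $\chi(x)=\tr\ad x$ and $\partial_\chi=\sum_j\chi(x_j)\partial^j$. Evaluating on $\g$ shows that $\sum_j[H_{x_j},\partial^j]=\partial_\chi$. Since $H_\beta=-\sum_j\{x_j,\beta\}\partial^j$, the Leibniz rule gives
\begin{equation}\label{e:ham}
H_\beta=\beta\,\partial_\chi-\sum_j[H_{x_j},\beta\,\partial^j].
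\end{equation}

We claim that $P(\beta\partial_\chi)=0$. In each graph, the edge leaving $t\beta\partial_\chi$ applies $\partial_\chi$ to a copy of $\pi$ or to $\alpha\partial_t$, as there are no loops and no other vertices. Now $\partial_\chi\pi=0$, because $\chi$ vanishes on $[\g,\g]$. Also $\partial_\chi\alpha=0$, because
\begin{equation}\label{e:div}
0=\sum_j\partial^j\{x_j,\alpha\}
=\sum_{j,k}\partial^j\bigl([x_j,x_k]\,\partial^k\alpha\bigr)=-\partial_\chi\alpha;
\end{equation}
the terms with second derivatives of $\alpha$ cancel by skew-symmetry. This proves the claim.

Applying $P$ to \eqref{e:ham}, we get $P(H_\beta)=-\sum_j\{x_j,P(\beta\partial^j)\}$. So \eqref{e:P} becomes $I(\alpha)*I(\beta)=I(\alpha\beta+c(\alpha,\beta))$, where
\begin{equation}\label{e:clie}
c(\alpha,\beta)=-\sum_j\bigl\{x_j,\;I^{-1}P(\beta\,\partial^j)\bigr\}\in\{\g,S(\g)\}.
\end{equation}
Applying $\Theta$ proves the theorem for real and complex Lie algebras.

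\subsubsection{}
Now let $\g$ be $\Z$-graded. With the Koszul sign rule, the same graphs and weights define the $L_\infty$-morphism $\U$ on a graded vector space \cite[Appendix]{CF}. Kontsevich's identification of $I$ is an identity between universal contractions of the structure constants, and it holds for graded $\g$ with supertraces in place of traces \cite[Section~8.3.5]{K}.

We may assume that $\alpha$, $\beta$ and the $x_j$ are homogeneous. Give $t$ the degree of $\alpha$. Then $X=\alpha\partial_t$ and $D$ have degree zero, and Lemma~\ref{s:key} and Corollary~\ref{s:cup} hold with the same proofs. In \ref{s:lie}, put $\chi(x)=\operatorname{str}\ad x$, which again vanishes on $[\g,\g]$. Formulas \eqref{e:ham} and \eqref{e:div} become
\[
H_\beta=\beta\,\partial_\chi-\sum_j(-1)^{|\beta||x_j|}[H_{x_j},\beta\,\partial^j],
\qquad
0=\sum_j(-1)^{|x_j|}\partial^j\{x_j,\alpha\}=-\partial_\chi\alpha,
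\]
and $P([H_x,v])=(-1)^{|\alpha||x|}\{x,P(v)\}$. The argument is otherwise unchanged, and the $j$-th term of \eqref{e:clie} acquires the sign $(-1)^{(|\alpha|+|\beta|)|x_j|}$.

Finally, over an arbitrary field of characteristic zero, $\g$, $\alpha$ and $\beta$ are defined over a finitely generated subfield, which embeds in $\C$. The existence of $c(\alpha,\beta)$ means that a linear system is solvable, and this is unaffected by extension of scalars. This completes the proof of Theorem~\ref{s:duflo}. \qed

\subsection{Remark}
Andler, Dvorsky and Sahi \cite{ADS} showed, using Kontsevich's homotopy, that for a Lie algebra the defect $I(\alpha)*I(\beta)-I(\alpha\beta)$ factors through the adjoint action on $\beta$. Formula \eqref{e:P} recovers this from the $L_\infty$-equations. Moving adjoint vector fields past an equivariant operator at the cost of a trace, as in \eqref{e:ham}, is familiar from the Kashiwara--Vergne method \cite{KV}, and the identity $\partial_\chi\alpha=0$ is well known. Since $I$ is the identity for linear $\pi$ by \cite{Sh1}, our argument also gives $\alpha*\beta-\alpha\beta\in\{\g,S(\g)\}$, which is Theorem~3.1 of \cite{Sh3}.

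\end{document}
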